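\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Cycle integrals and holomorphic projection]{Cycle integrals of meromorphic modular forms and holomorphic projection}
\author{Claude}
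\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Alfes-Neumann, Bringmann, Males, and Schwagenscheidt which expresses traces of cycle integrals of meromorphic modular forms through coefficients of harmonic Maass forms. We show that the traces arise, term by term, from the holomorphic projection of a Rankin--Cohen bracket. No theta lifts, locally harmonic Maass forms, or hypergeometric functions are needed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $k\geq 2$ be even, let $\Gamma\coloneqq\SL_2(\Z)$, and let $\A$ be a $\Gamma$-class of integral binary quadratic forms of discriminant $d\neq0$. For $d>0$, Kohnen and Zagier \cite{KZ} discovered rationality properties of the cycle integrals of the cusp form
\[
f_{k,\A}(z)\coloneqq\frac{|d|^{\frac{k+1}{2}}}{\pi}\sum_{Q\in\A}Q(z,1)^{-k}.
\]
Here we take $\A$ to be positive definite, so that $f_{k,\A}$ has poles along the orbit of a CM point $z_\A\in\H$. For $D>0$ let $\mathcal{Q}_D$ be the set of forms of discriminant $D$, and put
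\[
\tr_{f_{k,\A}}(D)\coloneqq\sum_{Q\in\mathcal{Q}_D/\Gamma}\int_{\Gamma_Q\backslash C_Q}f_{k,\A}(z)Q(z,1)^{k-1}\,dz,
\]
where $C_Q\subset\H$ is the oriented geodesic joining the roots of $Q$. Alfes-Neumann, Bringmann, and Schwagenscheidt \cite{ABS} proved that suitable linear combinations of these traces are rational. Together with Males \cite{ABMS}, they then expressed the same combinations through coefficients of harmonic Maass forms. The purpose of this paper is to give a simpler proof of the latter result.

We first state it in level one; the notation is explained in Section~\ref{sec:prelim}. Let $L$ be the lattice of integral $2\times2$ matrices of trace zero, with the determinant as quadratic form. The point $z_\A$ determines a positive definite sublattice $P$ of rank one, whose orthogonal complement $N$ is negative definite. Let $\Theta_P$ and $\Theta_{N^-}$ be their theta functions, and let $\G_P^+$ be the holomorphic part of any harmonic Maass form $\G_P$ of weight $\frac32$ with $\xi_{\frac32}(\G_P)=\Theta_P$. Let $f=\sum_n c_f(n)e(n\tau)$, where $e(x)\coloneqq e^{2\pi ix}$, be a weakly holomorphic form of weight $\frac32-k$ in the Kohnen plus space. We regard $f$ as a vector-valued form for $L$, as in \cite[Section~5]{EZ}.

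\begin{theorem}[{\cite[Theorem~1.1]{ABMS}}]\label{thm:intro}
Let $k\geq2$ be even. Suppose that $z_\A\notin C_Q$ for all $Q\in\mathcal{Q}_D$ and all $D>0$ with $c_f(-D)\neq0$. Then
\[
\sum_{D>0}c_f(-D)\tr_{f_{k,\A}}(D)=\frac{2^{k-3}|d|^{\frac12}}{\pi\left|\overline{\Gamma}_{z_\A}\right|}\CT\left(\left\langle f_{P\oplus N},\left[\G_P^+,\Theta_{N^-}\right]_{\frac k2-1}\right\rangle\right).
\]
\end{theorem}

Theorem~\ref{thm:main} below is the general version \cite[Theorem~5.1]{ABMS}, for arbitrary level and all integers $k\geq2$. We do not need the assumption, made in \cite{ABMS}, that $c_f(-D)=0$ for squares $D$. For odd $k$ we also correct the printed constant by a factor of $\pi$.

The proof in \cite{ABMS} starts from a theorem of L\"obrich and Schwagenscheidt \cite{LS}, which writes the trace as a derivative of the locally harmonic Maass form of \cite{BKK}. This derivative is expanded in hypergeometric functions and recognised as a regularised Siegel or Millson theta lift of a Maass--Poincar\'e series. The lift is then evaluated at $z_\A$ by the method of \cite{BEY}. The related results in signature $(1,n)$ of \cite{AFHI,BS,Ma} also rest on regularised theta lifts.

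Our proof uses none of these objects. It comes from meeting the elementary integral
\begin{equation}\label{eq:J}
J(\lambda,m)\coloneqq m^{k-\frac12}\int_0^\infty\frac{t^{k-1}\,dt}{\left((t+\lambda)^2+m\right)^k}\qquad(\lambda\geq0,\ m>0)
\end{equation}
twice. First, unfolding the trace and rotating a contour turns it into a sum of values of $J$. Second, with $\tau=u+iv$, the non-holomorphic part of $\G_P$ is built from the case $\nu=1$ of the functions
\begin{equation}\label{eq:g}
g_\nu(\lambda;\tau)\coloneqq\sqrt v\,e(-\lambda^2\tau)\int_0^\infty t^\nu e^{-4\pi v(t+\lambda)^2}\,dt\qquad(\lambda\geq0,\ \nu\in\N_0).
\end{equation}
For odd $k$ one starts from $\nu=0$ instead. The raising operator sends $g_\nu$ to $4\pi g_{\nu+2}$, and the holomorphic projection of $g_{k-1}$ times an exponential is a multiple of $J$ by Euler's Gamma integral. So, up to normalisation, the generating series of the sums of values of $J$ differs from the Rankin--Cohen bracket by a weakly holomorphic modular form. Pairing with $f$ and applying the residue theorem gives the formula.

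The tools are classical. Holomorphic projection is due to Sturm \cite{St}, and the strategy of matching its coefficients with a geometric sum is that of Gross and Zagier \cite{GZ}. Its application to mock modular forms is developed in \cite{IRR} and, following Zagier and Zwegers, by Mertens \cite{Me}. The latter work, which projects Rankin--Cohen brackets by expanding them and using hypergeometric summations, is the closest to ours in method. We instead reduce the bracket modulo the image of the raising operator, as is customary for holomorphic forms (compare \cite{La}). The $g_\nu$ are rescaled repeated integrals of the error function \cite[Section~7.2]{AS}. Related functions occur in the Shintani lifts of \cite{ABS,LZ}, and \cite{ABS} already gives a real-analytic modular completion of the generating series of the traces in level one.

Section~\ref{sec:prelim} fixes notation and collects standard facts. We compute the traces in Section~\ref{sec:traces} and the projection in Section~\ref{sec:proj}, and we compare the two in Section~\ref{sec:main}.

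\section{Preliminaries}\label{sec:prelim}

\subsection{Vector-valued modular forms}
Let $(L,q)$ be an even lattice with dual $L'$, and put $L^-\coloneqq(L,-q)$. We write $\e_\mu$ for the standard basis of $\C[L'/L]$, abbreviate $\e_X\coloneqq\e_{X+L}$, and let $\langle\cdot,\cdot\rangle$ be the bilinear form for which this basis is orthonormal. The Weil representation $\rho_L$ of $\widetilde\Gamma\coloneqq\mathrm{Mp}_2(\Z)$ on $\C[L'/L]$ is unitary, and $\rho_{L^-}$ is its dual (see \cite{Bo}). Let $A_{\kappa,L}$ be the space of smooth functions $\H\to\C[L'/L]$ which transform with weight $\kappa$ under $\rho_L$. Let $M^!_{\kappa,L}$ be the subspace of weakly holomorphic forms
\[
f(\tau)=\sum_{\mu\in L'/L}\ \sum_{\substack{m\in\Z+q(\mu)\\ m\gg-\infty}}c_f(\mu,m)e(m\tau)\e_\mu .
\]
If $L$ is positive definite of rank $r$, then $\Theta_L(\tau)\coloneqq\sum_{X\in L'}e(q(X)\tau)\e_X$ is a holomorphic modular form of weight $\frac r2$ for $\rho_L$.

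For $f\in M^!_{\kappa,L}$ and $h\in M^!_{2-\kappa,L^-}$, the function $\langle f,h\rangle$ is weakly holomorphic of weight two for $\SL_2(\Z)$. By the residue theorem its constant term vanishes:
\begin{equation}\label{eq:residue}
\CT(\langle f,h\rangle)=0.
\end{equation}
If $K\subset L$ has finite index, let $f_K$ have component $f_{X+L}$ at $X+K$ for $X\in L'$, and component $0$ at the other classes of $K'/K$. Then $f_K\in M^!_{\kappa,K}$, see \cite[Section~3]{BY}.

\subsection{Rankin--Cohen brackets}
The raising operator $R_\kappa\coloneqq2i\frac{\partial}{\partial\tau}+\frac\kappa v$ maps $A_{\kappa,L}$ to $A_{\kappa+2,L}$ and satisfies $R_{\kappa+\ell}(FG)=R_\kappa(F)G+FR_\ell(G)$. Put $R_\kappa^r\coloneqq R_{\kappa+2r-2}\circ\dots\circ R_\kappa$. The $n$-th Rankin--Cohen bracket of smooth functions $F$ and $G$, taken in weights $\kappa,\ell>0$, is
\begin{equation}\label{eq:RC}
\begin{split}
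[F,G]_n&\coloneqq\frac{1}{(2\pi i)^n}\sum_{r+s=n}(-1)^r\binom{\kappa+n-1}{s}\binom{\ell+n-1}{r}\partial_\tau^rF\otimes\partial_\tau^sG\\
&=\frac{1}{(-4\pi)^n}\sum_{r+s=n}(-1)^r\binom{\kappa+n-1}{s}\binom{\ell+n-1}{r}R_\kappa^r(F)\otimes R_\ell^s(G).
\end{split}
\end{equation}
The second expression is well known (see \cite[Section~5.2]{Za}) and does not require modularity. Indeed, induction on $r$ gives the identity of formal power series
\[
\sum_{r\geq0}\frac{R_\kappa^r(F)}{r!\,\Gamma(\kappa+r)}t^r=e^{t/v}\sum_{r\geq0}\frac{(2i\partial_\tau)^rF}{r!\,\Gamma(\kappa+r)}t^r,
\]
and the exponentials cancel when the series for $F$ at $-t$ is multiplied by that for $G$ at $t$. In particular, the bracket maps $A_{\kappa,K}\times A_{\ell,L}$ to $A_{\kappa+\ell+2n,K\oplus L}$.

\subsection{Holomorphic projection}
Fix a weight $w>2$. For $m>0$ put
\[
\Pi\big(c(v)e(m\tau)\big)\coloneqq\frac{(4\pi m)^{w-1}}{\Gamma(w-1)}\int_0^\infty c(v)e^{-4\pi mv}v^{w-2}\,dv,
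\]
so that $\Pi(e(m\tau))=1$. We need the following standard variant of Sturm's lemma (compare \cite{GZ,IRR,St}), and include the usual proof.

\begin{lemma}\label{lem:sturm}
Let $B=B^++B^-\in A_{w,L}$. Suppose that $B^+$ is a holomorphic Fourier series in the $e(m\tau)\e_\mu$ with $m\in\Z+q(\mu)$ bounded below, and that $B^-=O(v^{-\frac12})$ uniformly as $v\to\infty$. Let $B^-_{\mu,m}$ be the term of index $m$ in the Fourier expansion of the $\mu$-th component of $B^-$. Then
\[
B^++\sum_{\mu\in L'/L}\sum_{m>0}\Pi\left(B^-_{\mu,m}\right)e(m\tau)\e_\mu\in M^!_{w,L}.
\]
\end{lemma}

\begin{proof}
For a finite linear combination $\phi$ of the $e(m\tau)\e_\mu$, consider the Poincar\'e series $\mathcal P_\phi\coloneqq\frac14\sum_{\gamma\in\widetilde\Gamma_\infty\backslash\widetilde\Gamma}\phi|_{w,\rho_L}\gamma\in M^!_{w,L}$, where $\widetilde\Gamma_\infty$ is generated by $\left(\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),1\right)$. Four of its terms come from the centre of $\widetilde\Gamma$. For $v\geq\frac12$, the norms of the others add up to $O\big(\sum_{c_1\neq0}\sum_{c_2}|c_1\tau+c_2|^{-w}\big)=O(v^{1-w})$.

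Let $\phi_0$ be the part of $B^+$ with $m\leq0$. It is fixed by the centre, because $B$ is and $B-\phi_0\to0$ as $v\to\infty$. Hence $B-\mathcal P_{\phi_0}=O(v^{-\frac12})$. The space of cusp forms has finite dimension, so we can add a cusp form to $\mathcal P_{\phi_0}$ to obtain $h\in M^!_{w,L}$ such that $B-h$ is orthogonal to all cusp forms for the Petersson product.

In particular, $B-h$ is orthogonal to $\mathcal P_{e(m\tau)\e_\mu}$ for $m>0$. We may unfold this product, since after taking absolute values termwise the integrand on the fundamental domain is $O(v^{-\frac12}v^{1-w}v^{w-2})=O(v^{-\frac32})$. This gives $\Pi((B-h)_{\mu,m})=0$. Therefore $h$ is the series in the statement.
\end{proof}

\subsection{A quadratic space of signature $(1,2)$}\label{sec:space}
We use the setting of \cite{ABMS}. Let $M\in\N$, and let $V$ be the space of rational matrices $X=\left(\begin{smallmatrix}-b/2M&-c/M\\ a&b/2M\end{smallmatrix}\right)$ with $q(X)\coloneqq M\det(X)$. For $X\in V\otimes\R$ and $z=x+iy\in\H$ put
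\[
Q_X(z)\coloneqq aMz^2+bz+c,\qquad p_X(z)\coloneqq\frac{aM|z|^2+bx+c}{y}.
\]
The discriminant of $Q_X$ is $-4Mq(X)$. The group $\SL_2(\R)$ acts on $X$ by conjugation, and both $p_X(z)$ and $dz/Q_X(z)$ are invariant under $(X,z)\mapsto(\gamma X,\gamma z)$. If $q(X)<0$, we orient the geodesic $C_X\coloneqq\{z\in\H:p_X(z)=0\}$ so that $dz/Q_X(z)$ is positive along it. Thus $C_X$ runs counterclockwise if $a>0$, as in \cite{ABS}.

From now on $L\subset V$ is an even lattice of full rank. Let $\Gamma_L$ be the group of elements of $\SL_2(\R)$ which preserve $L$ and act trivially on $L'/L$, and let $\overline\Gamma_L\coloneqq\Gamma_L/\{\pm1\}$. Fix $X_0\in L'$ with $q(X_0)>0$, put $\A\coloneqq\Gamma_LX_0$ and $d\coloneqq-4Mq(X_0)$, and let $z_\A\in\H$ be the root of $Q_{X_0}$. For an integer $k\geq2$ define
\[
f_{k,\A}(z)\coloneqq\frac{|d|^{\frac{k+1}{2}}}{\pi}\sum_{X\in\A}Q_X(z)^{-k}.
\]
We normalise $Q_{X_0}$ to be positive definite; replacing $X_0$ by $-X_0$ multiplies $f_{k,\A}$ by $(-1)^k$. For $m>0$ put $L_{\mu,-m}\coloneqq\{X\in L+\mu:q(X)=-m\}$ and
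\[
\tr_{f_{k,\A}}(\mu,m)\coloneqq\sum_{X\in\Gamma_L\backslash L_{\mu,-m}}\int_{(\Gamma_L)_X\backslash C_X}f_{k,\A}(z)Q_X(z)^{k-1}\,dz.
\]

Let $P\coloneqq L\cap\R X_0$, $N\coloneqq L\cap X_0^\perp$, and $K\coloneqq P\oplus N$, so that $L'\subset K'=P'\oplus N'$. Put
\[
\lambda_X\coloneqq\frac{p_X(z_\A)}{2\sqrt M},\qquad
\sigma_X\coloneqq\begin{cases}1&\text{if $k$ is even},\\ \sgn(\lambda_X)&\text{if $k$ is odd},\end{cases}
\]
with $\sgn(0)\coloneqq0$. The linear form $X\mapsto\lambda_X$ vanishes on $X_0^\perp$, and $\lambda_X^2=q(X)$ on $\R X_0$. For every $m>0$ we have
\begin{equation}\label{eq:conv}
\sum_{\substack{X\in K'\\ q(X)=-m}}(1+|\lambda_X|)^{-k}<\infty.
\end{equation}
To see this, write $X=Y+Z$ with $Y\in P'$ and $Z\in N'$. The numbers $\lambda_Y$ form a lattice in $\R$. By the divisor bound for representations by a definite binary form, each $Y$ admits only $O((1+|\lambda_Y|)^{\frac12})$ vectors $Z$ with $-q(Z)=\lambda_Y^2+m$.

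\subsection{Harmonic Maass forms}\label{sec:maass}
Let $\xi_\kappa\coloneqq2iv^\kappa\overline{\frac{\partial}{\partial\overline\tau}}$, and consider the cusp form $\Theta_P^*(\tau)\coloneqq\sum_{Y\in P'}p_Y(z_\A)e(q(Y)\tau)\e_Y$ of weight $\frac32$. Let $\G_P\in A_{\frac32,P^-}$ and $\G_P^*\in A_{\frac12,P^-}$ be any harmonic Maass forms (of at most linear exponential growth) with
\[
\xi_{\frac32}(\G_P)=\Theta_P,\qquad\xi_{\frac12}(\G_P^*)=\Theta_P^*.
\]
To treat both parities of $k$ together, we write $k-1=2n+j$ with $j\in\{0,1\}$ and put
\[
(\G,\alpha)\coloneqq\begin{cases}(\G_P,\,16\pi)&\text{if $k$ is even},\\ (\G_P^*,\,4\sqrt M)&\text{if $k$ is odd}.\end{cases}
\]
Thus $\G$ has weight $j+\frac12$. By \cite[Section~3]{BF} we have $\G=\G^++\G^-$, where the holomorphic part $\G^+$ is a Fourier series with exponents bounded below. The non-holomorphic part $\G^-$ is a series in the functions $\Gamma(\frac12-j,4\pi|m|v)e(m\tau)$ with $m<0$, together with a multiple of $v^{-\frac12}$ if $j=1$. All we use about $\G^-$ is that each of its Fourier terms $c(v)e(m\tau)$ satisfies $c(v)\to0$ as $v\to\infty$.

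\section{Unfolding the traces of cycle integrals}\label{sec:traces}

In this section we express the traces through the integral \eqref{eq:J}.

\begin{proposition}\label{prop:trace}
Let $m>0$, and suppose that $z_\A\notin C_X$ for all $X\in L_{\mu,-m}$. Then
\[
\tr_{f_{k,\A}}(\mu,m)=\frac{(-1)^k2^{2k-1}M^{\frac{k-1}{2}}|d|^{\frac12}}{\pi\left|(\overline\Gamma_L)_{z_\A}\right|}\sum_{X\in L_{\mu,-m}}\sigma_XJ(|\lambda_X|,m).
\]
\end{proposition}

\begin{proof}
The stabilisers of $X_0$ and $z_\A$ agree. So the sum over $\A$ defining $f_{k,\A}$ is $|(\overline\Gamma_L)_{z_\A}|^{-1}$ times the sum over the vectors $\gamma^{-1}X_0$ with $\gamma\in\overline\Gamma_L$. The group $(\overline\Gamma_L)_X$ acts freely on $C_X$, and summing over a coset $\gamma(\overline\Gamma_L)_X$ unfolds the cycle to all of $C_X$. Moving the resulting integral by $\gamma$, we obtain
\begin{equation}\label{eq:unfold}
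\tr_{f_{k,\A}}(\mu,m)=\frac{|d|^{\frac{k+1}{2}}}{\pi\left|(\overline\Gamma_L)_{z_\A}\right|}\sum_{X\in L_{\mu,-m}}I_X,\qquad I_X\coloneqq\int_{C_X}\frac{Q_X(z)^{k-1}}{Q_{X_0}(z)^k}\,dz,
\end{equation}
subject to absolute convergence, which we check at the end.

Fix $X$, and note that $\lambda\coloneqq\lambda_X\neq0$ by assumption. Neither $I_X$ nor $\lambda$ changes if we move $X$ and $X_0$ by the same element of $\SL_2(\R)$. We may therefore assume that $Q_X(z)=2\sqrt{Mm}\,z$ and, after a dilation, that $z_\A$ has imaginary part $\sqrt m$. The definition of $\lambda$ then gives $z_\A=\lambda+i\sqrt m$, so that $Q_{X_0}(z)=\frac{\sqrt{|d|}}{2\sqrt m}\left((z-\lambda)^2+m\right)$ and
\[
I_X=2^{2k-1}M^{\frac{k-1}{2}}|d|^{-\frac k2}\cdot m^{k-\frac12}\int_0^{i\infty}\frac{z^{k-1}\,dz}{\left((z-\lambda)^2+m\right)^k}.
\]
The integrand is $O(|z|^{-k-1})$ at infinity, and its poles have real part $\lambda$. By Cauchy's theorem we can rotate the path away from them, onto the ray $z=-\sgn(\lambda)t$ with $t>0$. This gives
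\[
I_X=2^{2k-1}M^{\frac{k-1}{2}}|d|^{-\frac k2}\,(-1)^k\sigma_XJ(|\lambda|,m),
\]
as required.

Finally, for $\beta\coloneqq\lambda^2+m$ and real $t$ we have
\[
\left|(it-\lambda)^2+m\right|^2=(\beta-t^2)^2+4\lambda^2t^2\geq\frac{\lambda^2}{\beta}(\beta+t^2)^2.
\]
Hence the integral of the absolute value in $I_X$ is $O(|\lambda_X|^{-k})$, uniformly in $X$. The numbers $|\lambda_X|$ are bounded away from zero, so \eqref{eq:conv} justifies \eqref{eq:unfold}.
\end{proof}

\section{Holomorphic projection of the Rankin--Cohen bracket}\label{sec:proj}

We now find the same sums in the projection of $[\G,\Theta_{N^-}]_n$, which has weight $w\coloneqq k+\frac12$. We begin with two properties of the functions \eqref{eq:g}.

\begin{lemma}\label{lem:g}
We have $R_{\nu+\frac12}(g_\nu)=4\pi g_{\nu+2}$ and
\[
\G^-(\tau)=-\alpha\sum_{Y\in P'}\sigma_Y\,g_j(|\lambda_Y|;\tau)\e_Y.
\]
\end{lemma}

\begin{proof}
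Differentiating under the integral sign gives
\[
R_{\nu+\frac12}(g_\nu)=\sqrt v\,e(-\lambda^2\tau)\int_0^\infty t^\nu\left(\frac{\nu+1}{v}-4\pi t^2-8\pi\lambda t\right)e^{-4\pi v(t+\lambda)^2}\,dt.
\]
Integration by parts replaces $\frac{\nu+1}{v}$ by $8\pi t(t+\lambda)$. The expression in parentheses becomes $4\pi t^2$, which proves the first claim.

Next, write $g_\nu=c_\nu(v)e(-\lambda^2\tau)$, where $c_\nu(v)=\int_{\lambda\sqrt v}^\infty\big(\frac{s}{\sqrt v}-\lambda\big)^\nu e^{-4\pi s^2}ds$. Then
\[
c_0'(v)=-\frac\lambda2v^{-\frac12}e^{-4\pi\lambda^2v},\qquad c_1'(v)=-\frac{1}{16\pi}v^{-\frac32}e^{-4\pi\lambda^2v},
\]
that is, $\xi_{\frac12}(g_0)=-\frac\lambda2e(\lambda^2\tau)$ and $\xi_{\frac32}(g_1)=-\frac1{16\pi}e(\lambda^2\tau)$. So the two sides of the second claim have the same image under $\xi_{j+\frac12}$, and their Fourier coefficients $c(v)$ differ by constants. These constants vanish because $c(v)\to0$ on both sides.
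\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
For $\lambda,\beta\geq0$ let $b_{\lambda,\beta}\coloneqq[g_j(\lambda;\tau),e(\beta\tau)]_n$, taken in weights $j+\frac12$ and $1$. Then, with an implied constant depending only on $k$,
\begin{equation}\label{eq:bound}
|b_{\lambda,\beta}(\tau)|\ll v^{-\frac{k-1}{2}}(1+\beta v)^ne^{-2\pi(\lambda^2+\beta)v}.
\end{equation}
If $m\coloneqq\beta-\lambda^2>0$, then
\[
\Pi(b_{\lambda,\beta})=\frac{2^{k-2}}{\pi}J(\lambda,m).
\]
\end{lemma}

\begin{proof}
Put $T_{r,s}\coloneqq(4\pi)^{-s}g_{j+2r}(\lambda;\tau)R_1^s(e(\beta\tau))$. By Lemma~\ref{lem:g} and \eqref{eq:RC},
\begin{equation}\label{eq:bT}
b_{\lambda,\beta}=\sum_{r+s=n}(-1)^s\binom{j+n-\frac12}{s}\binom nrT_{r,s}.
\end{equation}
Since $(t+\lambda)^2\geq t^2+\lambda^2$, we have $|g_\nu|\ll v^{-\frac\nu2}e^{-2\pi\lambda^2v}$. Moreover, $R_1^s(e(\beta\tau))$ is $v^{-s}e(\beta\tau)$ times a polynomial of degree $s$ in $\beta v$. Therefore
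\begin{equation}\label{eq:Tbound}
|T_{r,s}|\ll v^{-\frac j2-r-s}(1+\beta v)^se^{-2\pi(\lambda^2+\beta)v},
\end{equation}
and \eqref{eq:bound} follows.

Now let $m>0$. For $r+s=n-1$ write $T_{r,s}=c(v)e(m\tau)$. The integrand defining $\Pi(R_{w-2}(T_{r,s}))$ is the derivative of $c(v)e^{-4\pi mv}v^{w-2}$. By \eqref{eq:Tbound} this function is $O(v^{\frac k2}(1+\beta v)^se^{-4\pi\beta v})$, so it vanishes at $0$ and at $\infty$. The product rule gives $R_{w-2}(T_{r,s})=4\pi(T_{r+1,s}+T_{r,s+1})$, and we conclude that $\Pi(T_{r,s+1})=-\Pi(T_{r+1,s})$.

Thus $\Pi(T_{r,s})=(-1)^s\Pi(T_{n,0})$ whenever $r+s=n$. Vandermonde's identity applied to \eqref{eq:bT} yields
\[
\Pi(b_{\lambda,\beta})=\binom{k-\frac32}{n}\Pi(T_{n,0})=\frac{\Gamma\left(k-\frac12\right)}{\Gamma\left(\frac k2\right)\Gamma\left(\frac{k+1}{2}\right)}\Pi(T_{n,0}).
\]
Since $T_{n,0}=g_{k-1}(\lambda;\tau)e(\beta\tau)$, we have
\begin{align*}
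\Pi(T_{n,0})&=\frac{(4\pi m)^{k-\frac12}}{\Gamma\left(k-\frac12\right)}\int_0^\infty t^{k-1}\int_0^\infty v^{k-1}e^{-4\pi v\left((t+\lambda)^2+m\right)}\,dv\,dt\\
&=\frac{\Gamma(k)}{2\sqrt\pi\,\Gamma\left(k-\frac12\right)}J(\lambda,m).
\end{align*}
It remains to use $\Gamma(\frac k2)\Gamma(\frac{k+1}{2})=2^{1-k}\sqrt\pi\,\Gamma(k)$.
\end{proof}

Summing over the lattice gives the following modularity statement.

\begin{theorem}\label{thm:modular}
We have
\[
\left[\G^+,\Theta_{N^-}\right]_n-\frac{2^{k-2}\alpha}{\pi}\sum_{m>0}\ \sum_{\substack{X\in K'\\ q(X)=-m}}\sigma_XJ(|\lambda_X|,m)\,e(m\tau)\e_X\ \in\ M^!_{k+\frac12,K^-}.
\]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:sturm} to $B\coloneqq[\G,\Theta_{N^-}]_n\in A_{w,K^-}$ and $B^\pm\coloneqq[\G^\pm,\Theta_{N^-}]_n$. For $X=Y+Z\in P'\oplus N'$ put $\beta_X\coloneqq-q(Z)=\lambda_X^2-q(X)$. By Lemma~\ref{lem:g},
\[
B^-=-\alpha\sum_{X\in K'}\sigma_X\,b_{|\lambda_X|,\beta_X}\,\e_X.
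\]
Here the quadratic form $\lambda_X^2+\beta_X$ is positive definite. So \eqref{eq:Tbound} justifies the termwise differentiation, and \eqref{eq:bound} shows that $B^-=O(v^{-\frac{k-1}2})=O(v^{-\frac12})$ as $v\to\infty$.

The term belonging to $X$ has Fourier index $m=-q(X)$. For fixed $m>0$, \eqref{eq:bound} bounds the integral of the absolute value in $\Pi(b_{|\lambda_X|,\beta_X})$ by a constant times
\[
\int_0^\infty v^{\frac k2-1}(1+\beta_Xv)^ne^{-4\pi\beta_Xv}\,dv\ll\beta_X^{-\frac k2}=\left(\lambda_X^2+m\right)^{-\frac k2}.
\]
This is summable by \eqref{eq:conv}. Hence $\Pi$ may be applied termwise, and Lemma~\ref{lem:key} gives the result.
\end{proof}

\section{The general formula and the proof of Theorem~\ref{thm:intro}}\label{sec:main}

We keep the notation of Sections~\ref{sec:space} and~\ref{sec:maass}. In particular, $L$ is any even lattice of full rank in $V$, and $k\geq2$ is any integer.

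\begin{theorem}\label{thm:main}
Let $f\in M^!_{\frac32-k,L}$. Suppose that $z_\A\notin C_X$ for all $X\in L_{\mu,-m}$ whenever $m>0$ and $c_f(\mu,-m)\neq0$. If $k$ is even, then
\begin{multline*}
\sum_{\mu\in L'/L}\sum_{m>0}c_f(\mu,-m)\tr_{f_{k,\A}}(\mu,m)\\
=\frac{2^{k-3}M^{\frac{k-1}{2}}|d|^{\frac12}}{\pi\left|(\overline\Gamma_L)_{z_\A}\right|}\CT\left(\left\langle f_{P\oplus N},\left[\G_P^+,\Theta_{N^-}\right]_{\frac k2-1}\right\rangle\right).
\end{multline*}
If $k$ is odd, then
\begin{multline*}
\sum_{\mu\in L'/L}\sum_{m>0}c_f(\mu,-m)\tr_{f_{k,\A}}(\mu,m)\\
=-\frac{2^{k-1}M^{\frac k2-1}|d|^{\frac12}}{\left|(\overline\Gamma_L)_{z_\A}\right|}\CT\left(\left\langle f_{P\oplus N},\left[\G_P^{*,+},\Theta_{N^-}\right]_{\frac{k-1}{2}}\right\rangle\right).
\end{multline*}
\end{theorem}

\begin{proof}
Apply \eqref{eq:residue} to $f_K$ and the form in Theorem~\ref{thm:modular}. As $f_K$ is supported on $L'/K$, we obtain
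\begin{equation}\label{eq:CT}
\CT\left(\left\langle f_K,\left[\G^+,\Theta_{N^-}\right]_n\right\rangle\right)=\frac{2^{k-2}\alpha}{\pi}\sum_{\mu\in L'/L}\sum_{m>0}c_f(\mu,-m)\sum_{X\in L_{\mu,-m}}\sigma_XJ(|\lambda_X|,m).
\end{equation}
By Proposition~\ref{prop:trace}, the linear combination of traces is therefore
\[
\frac{(-1)^k2^{k+1}M^{\frac{k-1}{2}}|d|^{\frac12}}{\alpha\left|(\overline\Gamma_L)_{z_\A}\right|}
\]
times the left-hand side of \eqref{eq:CT}. Inserting $\alpha=16\pi$ or $\alpha=4\sqrt M$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $M=1$ and the lattice $L$ of the introduction in Theorem~\ref{thm:main}. Then $\Gamma_L=\SL_2(\Z)$ and $L'/L\cong\Z/2\Z$. For $D=4m$ and $\mu\equiv D\pmod 2$, the map $X\mapsto Q_X$ identifies $L_{\mu,-m}$ with $\mathcal Q_D$, and $c_f(\mu,-m)=c_f(-D)$.
\end{proof}

\begin{remark}
For even $k$ our constant is the one in \cite[Theorem~5.1]{ABMS}. For odd $k$, the arXiv version of that theorem has an extra factor $\pi$. This appears to come from a misprint in the odd case of \cite[Theorem~3.2]{ABMS}: with $\pi^{\frac{k-1}{2}}$ in place of $\pi^{\frac{k-3}{2}}$ there, the two constants agree. The following example, which plays no role in the proofs, checks our constant numerically.
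\end{remark}

\begin{example}
Let $k=3$, $M=2$, and $L=P\oplus N$ with $P\cong(\Z,2x^2)$ and $N\cong(\Z^2,-x^2-y^2)$. Then $\Theta_P^*=\eta^3(\e_{\frac14}-\e_{-\frac14})$, and one may take
\[
\G_P^{*,+}(\tau)=\frac{\sqrt2}{12}\,e\left(-\frac\tau8\right)\big(1-45e(\tau)-\cdots\big)\big(\e_{\frac14}-\e_{-\frac14}\big),
\]
a multiple of the mock modular form of Mathieu moonshine (see \cite[Section~7]{DMZ}). Let $f=\Theta_P^*\otimes F_{-2}\otimes F_0$, where $F_{-2}$ and $F_0$ are the vectors of theta components of the weak Jacobi forms of index one and weights $-2$ and $0$ with leading terms $\zeta-2+\zeta^{-1}$ and $\zeta+10+\zeta^{-1}$ (see \cite[Section~9]{EZ}). The left-hand side of \eqref{eq:CT} equals $\frac{1}{\sqrt2}$. Put $\psi(x)\coloneqq8J(x,1)=(3x^2+1)\operatorname{arccot}(x)-3x$, and let $r_2$ count representations as a sum of two squares. Then \eqref{eq:CT} reads
\[
\sum_{\substack{h\geq1\\ h\text{ odd}}}(-1)^{\frac{h-1}{2}}\left(3\,r_2\left(\frac{h^2+3}{2}\right)\psi\left(\frac{h}{\sqrt3}\right)+4\,r_2\left(\frac{h^2+1}{2}\right)\psi(h)\right)=2\pi.
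\]
The terms with $h\leq17$ add up to approximately $6.283$. An extra factor $\pi$ in Theorem~\ref{thm:main} would give $2\pi^2$ on the right.
\end{example}

\end{document}
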